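\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,eucal,parskip}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\Int}{Int}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Winding numbers and the $L^p$-diameter of spaces of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandenbursky and Shelukhin showed that the orbit of a separating loop in a closed oriented surface under area-preserving isotopies has infinite $L^p$-diameter. We give a short elementary proof, which applies to non-separating loops as well. In place of quasi-morphisms on braid groups it uses one closed one-form. For the space of equators on the two-sphere, this form is the differential of the argument of the cross-ratio.
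\end{abstract}

\maketitle

\section{Introduction and main results}

An equator on the two-sphere is a smooth embedded loop that bisects the area. Any two equators are related by an area-preserving isotopy, so each notion of length for isotopies gives a distance on the space $\E$ of equators, and one can ask whether this distance is bounded. For Hofer's length this is \cite[Problem 32]{MS}, recently answered in the negative by Polterovich and Shelukhin \cite{PS} by means of Floer theory. For the hydrodynamical $L^p$-lengths, which do not control Hofer's length when $p\leq 2$, it was answered earlier by Brandenbursky and Shelukhin \cite{BS-loops}. In this note we give an elementary proof of their result.

Let $\Sigma$ be a closed connected oriented surface with an area form $\omega$ and a Riemannian metric. By an \emph{isotopy} we mean a piecewise smooth path $\{\phi_t\}_{t\in[0,1]}$ of area-preserving diffeomorphisms starting at the identity. The endpoints of isotopies form a group $\G$. If $X_t$ is the vector field generating $\{\phi_t\}$, put
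\[
\ell_p(\{\phi_t\})=\int_0^1\Big(\int_\Sigma |X_t|^p\,\omega\Big)^{1/p}dt,\qquad p\geq 1.
\]
The $\G$-orbit $\E_L$ of a smooth embedded loop $L\subset\Sigma$ carries the pseudo-metric
\[
d_p(L',L'')=\inf\{\ell_p(\{\phi_t\}) : \phi_1(L')=L''\}.
\]
For separating $L$ it is a metric \cite{BS-loops}, although we shall not need this.

\begin{thm}[{\cite[Theorem 1]{BS-loops}}]\label{thm: equators}
For every $p\geq 1$, the space $(\E,d_p)$ of equators is unbounded.
\end{thm}

This is a special case of the following statement.

\begin{thm}\label{thm: general}
For every smooth embedded loop $L\subset\Sigma$ there are a Hamiltonian diffeomorphism $f$ and constants $\varepsilon,K>0$ such that
\[
d_1(L,f^k(L))\geq \varepsilon k-K\qquad\text{for all integers } k\geq 1.
\]
Consequently, $(\E_L,d_p)$ has infinite diameter for every $p\geq 1$.
\end{thm}

For separating loops, the infinite diameter is \cite[Theorem 2]{BS-loops}. For non-separating loops it is stated there as an expectation, in the final remark.

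\begin{rmk}
Allowing only Hamiltonian isotopies, or keeping track of a parametrization of the loop, can only increase distances. Hence Theorem \ref{thm: general} holds in these settings too. Surfaces with boundary are treated in Remark \ref{rmk: boundary}.
\end{rmk}

The proof in \cite{BS-loops} combines the Bestvina--Fujiwara quasi-morphisms \cite{BF}, estimates for the average word length of braids \cite{BS-sphere,BMS}, a fragmentation lemma, and Ishida's construction \cite{Ishida}. We use none of these. We work with an ordinary winding number, and observe that for isotopies which return $L$ to itself it depends only on the initial and final positions of the points involved. Stokes' theorem and Fubini's theorem then suffice.

Several of our ingredients are known. Bounding the average winding of trajectories by the $L^1$-length, through the integrability of $1/|z|$ in the plane, goes back to Gambaudo and Lagrange \cite{GL}. The cross-ratio was brought to the $L^p$-geometry of the sphere in \cite{BS-sphere}. Marcinkowski \cite{Mar} gave a short proof that the group $\G$ itself is unbounded, by pushing small disks along loops, and our Properties \ref{p1} and \ref{p3} below are close to steps of his argument. Configurations with two points on each side of $L$ already appear in \cite{BS-loops}. The strategy of finding a Lipschitz invariant that is trivial on the stabilizer of a curve was developed by Khanevsky \cite{Kh} for Hofer's metric. Finally, the relative winding of particles is used to detect spiralling of curves in ideal fluids, see \cite{DEJ}.

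\subsection{Outline of the proof}

Diffeomorphisms of $\Sigma$ act diagonally on $\Sigma^n$, and $\G$ preserves the finite product measure $\mu$ defined by $\omega$. Let $M\subset\Sigma^n$ be an open set invariant under all diffeomorphisms of $\Sigma$, and let $\alpha$ be a closed one-form on $M$. The \emph{winding} of $x\in M$ under an isotopy is the integral of $\alpha$ along its trajectory:
\[
w(\{\phi_t\},x)=\int_{t\mapsto\phi_t(x)}\alpha .
\]

\begin{prop}\label{prop: main}
Given $L$, one can choose $n$, $M$, $\alpha$, an open set $U\subset M$ and a smooth function $\Theta\colon U\to\R$ with the following properties.
\begin{enumerate}
\item\label{p1} There is $C>0$ such that $\int_M|w(\{\phi_t\},x)|\,d\mu(x)\leq C\,\ell_1(\{\phi_t\})$ for every isotopy.
\item\label{p2} If $\{h_t\}$ is an isotopy with $h_1(L)=L$, then $h_1(U)=U$ and
\[
w(\{h_t\},x)=\Theta(h_1(x))-\Theta(x)\qquad\text{for all }x\in U.
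\]
\item\label{p3} There are an autonomous Hamiltonian flow $f_t$ and a non-empty open set $V\subset U$ such that $f_1(x)=x$ and $w(\{f_t\},x)=1$ for all $x\in V$.
\end{enumerate}
\end{prop}

The theorems follow by a comparison of measures.

\begin{proof}[Proof of Theorems \ref{thm: equators} and \ref{thm: general}]
Put $f=f_1$ and $m=\mu(V)>0$. Since $\mu(U)$ is finite, there is $R>0$ such that the set $Z=\{x\in U:|\Theta(x)|>R\}$ has measure at most $m/3$.

Let $\{\phi_t\}$ be any isotopy with $\phi_1(L)=f^k(L)$. Follow it by the flow $f_t$, run backwards for time $k$. This gives an isotopy $\{h_t\}$ ending at $h=f^{-k}\phi_1$, and $h(L)=L$. As $h$ preserves $U$ and $\mu$, the set
\[
W=h^{-1}(V\setminus Z)\setminus Z
\]
lies in $U$ and has measure at least $m/3$.

Let $x\in W$. Then $h(x)\in V$, so $\phi_1(x)=f^k(h(x))=h(x)\in V$. By Property \ref{p3}, the backward flow contributes $-k$ to the winding of $x$. Neither $x$ nor $h(x)$ lies in $Z$, so Property \ref{p2} gives
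\[
w(\{\phi_t\},x)-k=w(\{h_t\},x)=\Theta(h(x))-\Theta(x)\geq-2R.
\]
Integrating over $W$ and using Property \ref{p1}, we obtain
\[
C\,\ell_1(\{\phi_t\})\geq \frac m3\,(k-2R).
\]
Since $\{\phi_t\}$ was arbitrary, this is the required bound on $d_1(L,f^k(L))$. The claim for $d_p$ follows from H\"older's inequality $\ell_1\leq\area(\Sigma)^{1-1/p}\,\ell_p$.
\end{proof}

\subsection{Organization of the paper}
Section \ref{sec: prelim} contains a criterion for each of the three properties. We verify these criteria for the sphere in Section \ref{sec: sphere}, and for surfaces of positive genus in Section \ref{sec: general}.

\section{Preliminaries}\label{sec: prelim}

A vector field $X$ on $\Sigma$ defines the vector field $\widehat X(x)=(X(x_1),\dots,X(x_n))$ on $\Sigma^n$. Since isotopies preserve $M$ and $\mu$, Fubini's theorem gives
\[
\int_M|w(\{\phi_t\},x)|\,d\mu\leq\int_0^1\!\!\int_M|\alpha(\widehat X_t)|\circ\phi_t\;d\mu\,dt=\int_0^1\!\!\int_M|\alpha(\widehat X_t)|\,d\mu\,dt .
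\]
Thus Property \ref{p1} holds as soon as every vector field $X$ satisfies
\begin{equation}\label{eq: criterion}
\int_M|\alpha(\widehat X)|\,d\mu\leq C\int_\Sigma|X|\,\omega .
\end{equation}

We always take $n\geq2$, and write $\Delta=\{x\in M:x_1=x_2\}$.

\begin{lma}\label{lma: stokes}
Suppose that $\alpha$ restricts to zero on $\Delta$, that every component of $U$ meets $\Delta$, and that $\Theta$ is a primitive of $\alpha$ on $U$ vanishing on $U\cap\Delta$. If an isotopy $\{h_t\}$ satisfies $h_1(U)=U$, then $w(\{h_t\},x)=\Theta(h_1(x))-\Theta(x)$ for all $x\in U$.
\end{lma}

\begin{proof}
Join a point $y\in U\cap\Delta$ to $x$ by a path $\sigma$ in $U$. The square $(s,t)\mapsto h_t(\sigma(s))$ lies in $M$, so the integral of $\alpha$ over its boundary is zero. The integrals over the sides $\sigma$ and $h_1\circ\sigma$ are $\Theta(x)$ and $\Theta(h_1(x))$. The trajectory of $y$ stays in $\Delta$ and contributes nothing. The fourth side is the trajectory of $x$.
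\end{proof}

\begin{lma}\label{lma: twist}
Let $z\in U$, and let $c\subset\Sigma$ be a smooth embedded loop that contains $z_1$ and avoids $z_2,\dots,z_n$. Suppose that the loop $c\times\{(z_2,\dots,z_n)\}$ lies in $M$, and that the integral of $\alpha$ over it is $\pm1$. Then Property \ref{p3} holds, with a flow supported arbitrarily close to $c$.
\end{lma}

\begin{proof}
Choose coordinates $(s,\theta)\in(-\delta,\delta)\times\R/\Z$ on a thin annulus around $c=\{s=0\}$ whose closure avoids $z_2,\dots,z_n$. We may assume that $\omega=ds\wedge d\theta$: if $\omega=a\,ds\wedge d\theta$, replace $s$ by $\int_0^s a(s',\theta)\,ds'$ and shrink the annulus. Let $H(s)$ be compactly supported in $(-\delta,\delta)$, with $H'=1$ near $0$. Then
\[
f_t(s,\theta)=(s,\theta+tH'(s)),
\]
extended by the identity, is a Hamiltonian flow. Let $V\subset U$ be a small ball around $z$. For $x\in V$ and $t\in[0,1]$, the point $x_1$ travels once around the annulus while $x_2,\dots,x_n$ stay fixed. The trajectories of the points of $V$ are therefore loops, all homotopic in $M$ to the trajectory of $z$. So they all have winding $1$, after reversing the flow if necessary.
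\end{proof}

\section{Proof of Proposition \ref{prop: main} for the sphere}\label{sec: sphere}

Identify $\Sigma$ with the unit sphere in $\R^3$ and, by stereographic projection, with $\C\cup\{\infty\}$. A change of Riemannian metric affects only the constant $C$, so we use the round one. The area form $\omega$ and the loop $L$ remain arbitrary. Let $A$ and $B$ be the two open disks bounded by $L$.

\subsection{Definition of the one-form}
Take $n=4$ and
\[
M=\{x\in\Sigma^4:\{x_1,x_2\}\cap\{x_3,x_4\}=\emptyset\}.
\]
Note that $x_1=x_2$ and $x_3=x_4$ are allowed. The cross-ratio
\[
\crs(x)=\frac{(x_1-x_3)(x_2-x_4)}{(x_1-x_4)(x_2-x_3)}
\]
is a holomorphic map $M\to\C\setminus\{0\}$. We set
\[
\alpha=\frac1{2\pi}\,d\arg\crs,\qquad U=(A\times A\times B\times B)\cup(B\times B\times A\times A).
\]

\subsection{Property \ref{p1}}
The round length of a vector $\xi\in\C$ tangent at $u\in\C$ is $2|\xi|/(1+|u|^2)$, and the chordal distance between $u$ and $v$ is
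\[
\rho(u,v)=\frac{2|u-v|}{\sqrt{(1+|u|^2)(1+|v|^2)}} .
\]
We may ignore the null set of configurations containing $\infty$. From the formula
\[
\frac{\partial\log\crs}{\partial x_1}=\frac{x_3-x_4}{(x_1-x_3)(x_1-x_4)}
\]
and the triangle inequality for $\rho$, we get, with $|X(x_1)|$ the round length,
\[
2\pi\,|\alpha(X(x_1),0,0,0)|\leq\frac{|X(x_1)|\,\rho(x_3,x_4)}{\rho(x_1,x_3)\,\rho(x_1,x_4)}\leq|X(x_1)|\left(\frac1{\rho(x_1,x_3)}+\frac1{\rho(x_1,x_4)}\right).
\]
The number $\kappa=\sup_u\int_\Sigma\rho(u,\cdot)^{-1}\,\omega$ is finite. Indeed, $\omega$ is at most a constant multiple of the round area form, for which the integral is independent of $u$ and converges because $1/|v|$ is locally integrable in the plane. Integrating first over $x_2,x_3,x_4$, we find
\[
\int_M|\alpha(X(x_1),0,0,0)|\,d\mu\leq\frac{\kappa\area(\Sigma)^2}{\pi}\int_\Sigma|X|\,\omega .
\]
The permutations $(12)(34)$, $(13)(24)$ and $(14)(23)$ preserve $M$, $\mu$ and $\crs$, so the other three components of $\widehat X$ obey the same bound. Adding the four bounds gives \eqref{eq: criterion}.

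\subsection{Property \ref{p2}}
We have $\crs=1$ on $\Delta$, so $\alpha$ restricts to zero there. Each of the two components of $U$ is a product of disks, and meets $\Delta$ in a non-empty connected set. Hence $\alpha$ has a primitive $\Theta$ on $U$ that vanishes on $U\cap\Delta$. A diffeomorphism preserving $L$ either preserves or exchanges $A$ and $B$, and so preserves $U$. Now apply Lemma \ref{lma: stokes}.

\subsection{Property \ref{p3}}
Let $c$ be a small round circle centered at a point of $L$, so that $L$ has points on both sides of $c$. Since $L$ is the boundary of both $A$ and $B$, each of these disks also has points on both sides of $c$. Choose $z_3,z_4\in B$ on opposite sides of $c$. Being connected, $A$ meets $c$, and we choose $z_1\in A\cap c$ and $z_2\in A\setminus c$. The M\"obius map $u\mapsto\crs(u,z_2,z_3,z_4)$ has its zero $z_3$ and its pole $z_4$ on opposite sides of $c$, so its argument changes by $\pm2\pi$ along $c$. Lemma \ref{lma: twist} applies, and the proof for the sphere is complete. \qed

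\section{General loops and surfaces}\label{sec: general}

It remains to prove Proposition \ref{prop: main} when $\Sigma$ has positive genus. Here two points suffice, and the one-form has no singularities.

Choose a non-separating embedded loop $b$ as follows. If $L$ is non-separating, let $b=L$. Otherwise one side of $L$ has positive genus, and we take $b$ in that side. Let $\beta$ be a closed one-form on $\Sigma$ Poincar\'e dual to $b$, so that its integral over a loop is the intersection number of that loop with $b$. Call a component of $\Sigma\setminus L$ \emph{good} if $\beta$ is exact on it. Some component is disjoint from $b$, and that component is good. On each good component $A$ fix a primitive $u_A$ of $\beta$. With $\pi_1,\pi_2\colon\Sigma^2\to\Sigma$ the projections, we set
\[
M=\Sigma^2,\qquad\alpha=\pi_1^*\beta-\pi_2^*\beta,\qquad U=\bigcup_{A\text{ good}}A\times A,
\]
and $\Theta(x_1,x_2)=u_A(x_1)-u_A(x_2)$ on $A\times A$.

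\textbf{Property \ref{p1}.} Integrating the inequality $|\alpha(\widehat X)|\leq\max|\beta|\cdot(|X(x_1)|+|X(x_2)|)$ gives \eqref{eq: criterion}.

\textbf{Property \ref{p2}.} If $h_1(L)=L$, then $h_1$ permutes the components of $\Sigma\setminus L$. Being isotopic to the identity, it preserves the integral of $\beta$ over every loop, and so permutes the good components. Thus $h_1(U)=U$. The other hypotheses of Lemma \ref{lma: stokes} hold by construction.

\textbf{Property \ref{p3}.} Since $b$ is non-separating, some embedded loop $c$ crosses it exactly once, and then $\int_c\beta=\pm1$. Deform $c$ through embedded loops until it contains a point $z_1$ of a good component $A$. Choose $z_2\in A\setminus c$ and apply Lemma \ref{lma: twist}. \qed

\begin{rmk}\label{rmk: boundary}
Theorem \ref{thm: general} also holds for a loop $L$ in the interior of a compact connected oriented surface $S$ with boundary. Cap off $\partial S$ by disks to obtain a closed surface $\Sigma$, and extend the area form and the metric. The loop $c$ and the points $z_i$ can be chosen in $\Int S$. On the sphere, take them all near one point of $L$. In positive genus, first push $c$ off the caps, and then deform it within $\Int S$ until it meets $A$. The flow $f_t$ is then supported in $\Int S$. Isotopies supported in $\Int S$ extend by the identity to isotopies of $\Sigma$ of the same length, so the lower bound on $\Sigma$ implies the one on $S$.

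If isotopies are allowed to move $\partial S$, extend them to smooth paths of diffeomorphisms of $\Sigma$, and replace $\mu$ by its restriction to $S^n$. The proof is unchanged, because Property \ref{p2} does not use area, and Property \ref{p1} now involves only the values of $X_t$ on $S$.

Finally, consider a \emph{diameter} of $S$, that is, a properly embedded arc cutting off a disk, together with isotopies supported in $\Int S$. Both ends of the arc lie on the same boundary circle, so it closes up inside a cap to an embedded loop $L\subset\Sigma$ meeting $\Int S$. The first paragraph applies to this loop. Hence the spaces of diameters discussed at the end of \cite{BS-loops} are unbounded as well.
\end{rmk}

\end{document}
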